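\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{On limit shadowing and periodic pseudo orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kawaguchi: for a continuous self-map of a compact metric space, limit shadowing implies that minimal points are dense in the chain recurrent set, and that the restriction of the map to this set has the shadowing property. The proof applies limit shadowing once, to a concatenation of cycles, and needs no decomposition into chain components.
\end{abstract}

\maketitle

\section{Introduction}

The theory of shadowing asks when an approximate orbit of a dynamical system is followed by a true one (see \cite{AH,P}). In the standard shadowing property, both the errors of the approximate orbit and its distance from the true orbit are uniformly small. In the limit shadowing property, due to Eirola, Nevanlinna and Pilyugin \cite{ENP}, both tend to zero with time.

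We begin with the two definitions. In what follows, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous. The {\em errors} of a finite or infinite sequence $(x_0,x_1,\dots)$ in $X$ are the numbers $d(f(x_i),x_{i+1})$. A point $z$ {\em $\epsilon$-shadows} the sequence if $d(f^i(z),x_i)\le\epsilon$ for each of its indices $i$. An infinite sequence is called a {\em $\delta$-pseudo orbit} if its errors are at most $\delta$, a {\em limit pseudo orbit} if they tend to zero, and {\em periodic} with period $m\ge1$ if $x_{i+m}=x_i$ for all $i\ge0$. The {\em shadowing property} requires that each $\epsilon>0$ admit a $\delta>0$ for which every $\delta$-pseudo orbit has an $\epsilon$-shadowing point. The {\em limit shadowing property} requires that each limit pseudo orbit $(x_i)_{i\ge0}$ have a {\em limit shadowing point}, that is, a point $y\in X$ with $d(f^i(y),x_i)\to0$.

Examples in \cite{GOP,P} show that neither property implies the other. On the other hand, Kulczycki, Kwietniak and Oprocha \cite[Theorem 7.3]{KKO} deduced shadowing from limit shadowing for chain transitive maps, and Kawaguchi \cite{K1} found what remains true without chain transitivity. His statement involves three kinds of recurrence.

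A {\em $\delta$-chain} from $x_0$ to $x_k$ is a finite sequence $(x_i)_{i=0}^k$, $k\ge1$, with errors at most $\delta$. It is a {\em $\delta$-cycle} at $x$ if $x_0=x_k=x$. The {\em chain recurrent set} $CR(f)$ consists of the points at which there is a $\delta$-cycle for every $\delta>0$. The {\em non-wandering set} $\Omega(f)$ consists of the points each of whose neighborhoods $U$ meets $f^n(U)$ for some $n\ge1$. A set $Y$ is {\em invariant} if $f(Y)\subset Y$, and a {\em minimal set} is a set which is minimal under inclusion among the non-empty closed invariant sets. We write $M(f)$ for the union of the minimal sets and call its elements {\em minimal points}. We use only the following standard facts: $M(f)$ is invariant, it meets every non-empty closed invariant set (by Zorn's lemma), and
\begin{equation}\label{incl}
\overline{M(f)}\subset\Omega(f)\subset CR(f).
\end{equation}

Our purpose is to give a simpler proof of the following result.

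\begin{thm}[{Kawaguchi \cite[Theorem 1.1]{K1}}]\label{main}
If $f$ has the limit shadowing property, then $CR(f)=\Omega(f)=\overline{M(f)}$, and the restriction $f|_{\Omega(f)}\colon\Omega(f)\to\Omega(f)$ has the shadowing property.
\end{thm}

In \cite{KKO} and \cite{K1}, a contradiction is obtained by joining finer and finer chains, none of which can be shadowed, into a limit pseudo orbit. The difficulty is to get from the end of one chain to the beginning of the next. In \cite{KKO}, chain transitivity provides the connections. In \cite{K1}, they are found by partitioning a chain recurrent subsystem into $\delta$-chain components at every scale and selecting nested components by a diagonal argument. The resulting lemma is applied once to $\overline{M(f)}$, and again to the $\omega$-limit set of an auxiliary limit shadowing point. Each application is followed by its own construction of minimal points.

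We observe that the difficulty disappears if one joins cycles instead of chains. A cycle ends where it begins, so once the base points converge, the cycles can be written one after another with no connections at all. This works in the whole of $X$, and it gives a single statement (Lemma \ref{per}) from which both assertions of Theorem \ref{main} follow. Chain components, the diagonal argument and $\omega$-limit sets are not needed, and neither is the equality $M(f^m)=M(f)$ quoted in \cite{K1}.

\begin{rem}
\normalfont
Besides the concatenation argument of \cite{KKO,K1}, we borrow from the proofs that the shadowing property passes from $f$ to $f|_{\Omega(f)}$, a result which goes back to Aoki \cite{A}. In particular, the method of closing a chain into a periodic pseudo orbit and then choosing a minimal shadowing point is that of Moothathu \cite[Lemma 1 and Theorem 1]{M}. It is also used in \cite[Lemma 2.2]{K1} and, in the form closest to ours, in the proof of \cite[Theorem 1.7]{K2}. No result of these papers is assumed below.
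\end{rem}

The paper has one further section, which contains the whole proof.

\section{Proof of Theorem 1.1}

We prove two lemmas and then deduce the theorem. The points which $\epsilon$-shadow a given sequence form a closed set, so the finite intersection property gives the following.
\begin{itemize}
\item[$(*)$] Let $Y\subset X$ be closed. If $(x_i)_{i=0}^k$ is $\epsilon$-shadowed by a point of $Y$ for every $k\ge1$, then so is $(x_i)_{i\ge0}$.
\end{itemize}

The first lemma is the counterpart of \cite[Theorem 7.3]{KKO} for periodic pseudo orbits. It makes no recurrence assumption on $f$.

\begin{lem}\label{per}
If $f$ has the limit shadowing property, then for each $\epsilon>0$ there is $\delta>0$ such that every periodic $\delta$-pseudo orbit is $\epsilon$-shadowed by a minimal point.
\end{lem}

\begin{proof}
We first find $\delta>0$ such that every periodic $\delta$-pseudo orbit is $\epsilon$-shadowed by some point of $X$. If there is no such $\delta$, then for each $n\ge1$ there is a periodic $n^{-1}$-pseudo orbit $\xi_n$ with no $\epsilon$-shadowing point. Passing to a subsequence, we may assume that the initial points $p_n$ of $\xi_n$ converge. By $(*)$, some finite initial segment $w_n$ of $\xi_n$ has no $\epsilon$-shadowing point. Lengthen $w_n$ to a whole number of periods, so that the term of $\xi_n$ which follows it is $p_n$. In the concatenation
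\[
w_1w_2w_3\cdots,
\]
the errors within $w_n$ are at most $n^{-1}$, and the error in passing from $w_n$ to $w_{n+1}$ is at most $n^{-1}+d(p_n,p_{n+1})$. Hence it is a limit pseudo orbit, and it has a limit shadowing point $y$. If $t_n$ is the index at which $w_n$ begins, then $f^{t_n}(y)$ $\epsilon$-shadows $w_n$ for all large $n$, a contradiction.

With this $\delta$, take a $\delta$-pseudo orbit of period $m$, and let $K$ be the set of its $\epsilon$-shadowing points. Then $K$ is non-empty and compact, and $f^m(K)\subset K$ by periodicity. Thus
\[
K\cup f(K)\cup\dots\cup f^{m-1}(K)
\]
is non-empty, closed and invariant, so it contains a minimal point $f^j(z)$ with $z\in K$ and $0\le j<m$. The iterate $f^m(z)$ of that point is minimal and lies in $K$.
\end{proof}

The second lemma holds for every $f$. It expresses the known fact that chains in $CR(f)$ can be reversed, which is handled in \cite{K1,K2} by means of $\delta$-chain components. With a factor of $3$ to spare, the triangle inequality suffices.

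\begin{lem}\label{close}
Every $\delta$-chain contained in $CR(f)$ is an initial segment of a periodic $3\delta$-pseudo orbit in $X$.
\end{lem}

\begin{proof}
Let $x,y$ be consecutive terms of the chain, so that $d(f(x),y)\le\delta$. Choose $\delta$-cycles $(a_i)_{i=0}^k$ at $x$ and $(b_i)_{i=0}^l$ at $y$. Then
\[
(b_0,\dots,b_{l-1},a_1,\dots,a_k)
\]
is a $3\delta$-chain from $y$ back to $x$, because its only new error is
\[
d(f(b_{l-1}),a_1)\le d(f(b_{l-1}),y)+d(y,f(x))+d(f(x),a_1)\le3\delta.
\]
Follow the given chain to its end, and then undo its steps in this way, from the last to the first. The result is a $3\delta$-cycle, and going around it forever gives the required pseudo orbit.
\end{proof}

Both assertions of the theorem now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon>0$, and take $\delta$ from Lemma \ref{per}. Each $x\in CR(f)$ is the initial point of a periodic $\delta$-pseudo orbit, obtained by repeating a $\delta$-cycle at $x$. So $x$ is within $\epsilon$ of a minimal point. As $\epsilon$ is arbitrary, $CR(f)\subset\overline{M(f)}$, and the three sets in \eqref{incl} are one and the same closed invariant set.

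With $\epsilon$ and $\delta$ as above, let $(x_i)_{i\ge0}$ be a $\delta/3$-pseudo orbit in $\Omega(f)=CR(f)$. By Lemma \ref{close}, each $(x_i)_{i=0}^k$, $k\ge1$, is an initial segment of a periodic $\delta$-pseudo orbit. By Lemma \ref{per}, it is therefore $\epsilon$-shadowed by a point of $M(f)\subset\Omega(f)$. Now $(*)$ with $Y=\Omega(f)$ gives a point of $\Omega(f)$ which $\epsilon$-shadows $(x_i)_{i\ge0}$. Hence $f|_{\Omega(f)}$ has the shadowing property.
\end{proof}

\end{document}
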